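\documentclass[11pt]{article}
\title{\textbf{A short proof of the isometric embedding theorem for negatively curved complete surfaces in Lorentz-Minkowski space}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{pf}{\par\noindent{\it Proof.}}{\hfill$\Box$\par\medskip}
\begin{document}
\maketitle

\begin{abstract}
A theorem of Chen and Yin says that a complete simply-connected surface whose curvature has a negative upper bound is isometric to a smooth entire graph in $\mathbb{R}^{2,1}$, lying between the light cone and a hyperboloid. We give a short proof that uses neither the Dirichlet problem for Monge-Amp\`ere equations nor the Heinz-Lewy theory.
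\end{abstract}

\section{Introduction}

By the solution of the Weyl problem, due to Nirenberg \cite{Ni} and Pogorelov, every smooth metric of positive curvature on the sphere is induced on a convex surface in $\mathbb{R}^3$. For complete metrics of uniformly negative curvature, the theorems of Hilbert and Efimov exclude any smooth realization in $\mathbb{R}^3$.

In the Lorentz-Minkowski space $\mathbb{R}^{2,1}=(\mathbb{R}^3,dx_1^2+dx_2^2-dx_3^2)$ the Gauss equation changes sign, and negative curvature corresponds to convexity. Labourie-Schlenker \cite{LS} found equivariant isometric embeddings into $\mathbb{R}^{2,1}$ for the universal covers of closed negatively curved surfaces. B. Guan \cite{G} treated discs with strictly convex boundary. For complete surfaces, Chen-Yin \cite[Theorem 1.1]{CY} proved the following result, which assumes no lower bound on the curvature. Our purpose is to give a simpler proof of it.

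\begin{thm}\label{t1}
Suppose that the Gauss curvature of a smooth complete simply-connected surface $(M,g)$ satisfies $K\leq -C_1$, where $C_1>0$ is a constant. Then $(M,g)$ has a smooth isometric embedding $X$ into $\mathbb{R}^{2,1}$ whose image is a spacelike graph $x_3=Z(x_1,x_2)$ over the whole of $\mathbb{R}^2$, with
\begin{equation}\label{pinch}
\sqrt{x_1^2+x_2^2}< Z(x_1,x_2)\leq\sqrt{\frac{1}{C_1}+x_1^2+x_2^2}.
\end{equation}
\end{thm}

\begin{rem}
Our proof also bounds the second fundamental form at a point by the $C^2$ norm of $K$ on a ball of fixed radius (Proposition \ref{p2nd}). The supplementary theorems of \cite{CY}, which assume in addition that $K$ is bounded and uniformly H\"older continuous, are not considered here.
\end{rem}

Let us compare the two proofs. Like \cite{CY}, we solve the Darboux equation
\begin{equation}\label{MA}
\frac{\det(\nabla^2u+g)}{\det g}=-K(|\nabla u|^2+2u)
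\end{equation}
for $u=-\frac12\langle X,X\rangle$. The argument in \cite{CY} rests on two deep results. The first is the solvability of the Dirichlet problem in the presence of a subsolution (see \cite{GB}), which requires second order and $C^{2,\alpha}$ estimates up to the boundary. The second is the interior estimate of the Heinz-Lewy theory \cite[Theorem 9.4.1]{Sch}. The appendix of \cite{CY} offers a direct substitute for the latter, but under a smallness condition on $u$, which is verified there only when the growth of $|K|$ is restricted.

We remove both ingredients. The Dirichlet problem is replaced by the continuity method along the straight segment from the Poincar\'e metric of a large conformal disc in $M$ to $g$. Apart from its last point, this segment consists of complete metrics of bounded geometry, so the nonlinear problem never has a boundary. Each approximate solution is then an entire convex graph inside the light cone. On such a graph, the second order estimate at a point $p$ follows from the maximum principle for the single function
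\begin{equation}\label{test}
H\,\langle X,\,N(p)-2N\rangle,
\end{equation}
where $H$ is the mean curvature and $N$ is the future unit normal. Besides basic Riemannian geometry, we quote only the uniformization theorem, the implicit function theorem and textbook linear elliptic theory \cite{GT}.

Several of the ideas have classical sources. The continuity method within a conformal class and the differential inequality for $H$ go back to Weyl and Nirenberg, see \cite{Ni}. Cutting off by an affine function is Pogorelov's device \cite{Po}; see \cite{BS} for local estimates for entire graphs in Minkowski space. Support functions are standard in curvature estimates, and other maximum principle proofs of Heinz type estimates were given by Chen-Han-Ou \cite{CHO} and P. Guan-Qiu \cite{GQ}. The curvature inequality for a sum of conformal metrics is due to Grauert-Reckziegel \cite{GR}. What we add is the approximation by complete metrics just described, and the function (\ref{test}).

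In section 2 we pass from solutions of (\ref{MA}) to embeddings, and we estimate $u$ and $\nabla u$. Section 3 contains the second and higher order estimates. In section 4 we construct the solution.

\section{Zero and first order estimates}
\subsection{Sketch of proof}

If $X$ embeds $(M,C_1g)$, then $X/\sqrt{C_1}$ embeds $(M,g)$. We may therefore take $C_1=1$. From now on $(M,g)$ is a smooth complete simply-connected surface with
$$k:=-K\geq1 .$$
A solution $u$ of (\ref{MA}) on $M$ is called \emph{admissible} if it is smooth, positive and bounded, and $\nabla^2u+g>0$. For such a solution we put
\begin{equation}\label{sh}
s=\sqrt{|\nabla u|^2+2u},\qquad h=\frac{\nabla^2u+g}{s}.
\end{equation}
Let $A$ be the endomorphism associated with $h$, let $\kappa_1,\kappa_2>0$ be its eigenvalues, and set $H=\kappa_1+\kappa_2$. Equation (\ref{MA}) and differentiation of $s^2$ give
\begin{equation}\label{gauss}
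\kappa_1\kappa_2=k,\qquad \nabla s=A\nabla u.
\end{equation}
In pointwise computations, subscripts denote components and covariant derivatives in an orthonormal basis $e_1,e_2$ with $Ae_i=\kappa_ie_i$. By \emph{Lorentz coordinates} $(x,x_3)$, $x\in\mathbb{R}^2$, we mean orthonormal linear coordinates on $\mathbb{R}^{2,1}$ with a future directed $x_3$-axis.

\begin{prop}\label{pemb}
Let $u$ be admissible. There is a smooth isometric embedding $X:M\to\mathbb{R}^{2,1}$, with future unit normal $N$, such that
\begin{equation}\label{str}
\nabla^2X=hN,\qquad X=sN-dX(\nabla u).
\end{equation}
In any Lorentz coordinates, $X(M)$ is the graph of a function $Z$ on $\mathbb{R}^2$ satisfying
\begin{equation}\label{graph}
Z=\sqrt{2u+|x|^2},\qquad D^2Z>0,\qquad \det D^2Z=k(1-|DZ|^2)^2,
\end{equation}
and $d(p,q)\leq|x(p)-x(q)|$ for all $p,q\in M$.
\end{prop}
\begin{pf}
The Ricci identity for $\nabla u$, together with (\ref{gauss}), gives
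$$\nabla_1(sA)e_2-\nabla_2(sA)e_1=k(u_1e_2-u_2e_1)=s_1Ae_2-s_2Ae_1 .$$
Hence $(\nabla_1A)e_2=(\nabla_2A)e_1$. This is the Codazzi equation, and $\det A=-K$ is the Gauss equation. They say that on the bundle $TM\oplus\mathbb{R}N$, with $\langle N,N\rangle=-1$, the metric connection
$$\bar\nabla_VW=\nabla_VW+h(V,W)N,\qquad \bar\nabla_VN=AV$$
is flat. As $M$ is simply-connected, parallel transport identifies all fibres with $\mathbb{R}^{2,1}$, and we may arrange that $N$ is future directed. The section $X=sN-\nabla u$ satisfies
$$\bar\nabla_VX=\big(V(s)-h(V,\nabla u)\big)N+sAV-\nabla_V\nabla u=V.$$
So $X$ is an isometric immersion and (\ref{str}) holds. Since $\langle X,X\rangle=-2u<0$ and $\langle X,N\rangle=-s<0$, the vector $X$ is future timelike.

The map $x:M\to\mathbb{R}^2$ pulls back the Euclidean metric to $g+dx_3^2\geq g$, which is complete. Thus $x$ is a covering, hence a diffeomorphism, and it does not decrease distances. Finally, in the coordinates $x$ we have $\det g=1-|DZ|^2$ and $h=D^2Z/\sqrt{1-|DZ|^2}$. This proves (\ref{graph}).
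\end{pf}

By (\ref{graph}), Theorem \ref{t1} is a consequence of the following statement.

\begin{thm}\label{t2}
Equation (\ref{MA}) has an admissible solution on $(M,g)$ with $u\leq\frac12$.
\end{thm}

We shall prove local estimates of every order for admissible solutions. They show that solvability passes to locally smooth limits of complete metrics (Corollary \ref{ccpt}). This fact is used twice in section 4: for closedness in the continuity method on a disc, and to let the discs exhaust $M$.

\subsection{Zero and first order estimates}

\begin{prop}\label{p0}
Let $u$ be admissible, and suppose $k\leq\Lambda$ on $\bar B(p,1)$. Then
$$\frac1{8\Lambda}\leq u(p)\leq\frac12 .$$
\end{prop}
\begin{pf}
For $c>1$, the function $Z_c=\sqrt{c^2+|x|^2}$ satisfies $\det D^2Z_c=c^{-2}(1-|DZ_c|^2)^2$. Since $u$ is bounded, $Z-Z_c\to0$ at infinity. If $Z-Z_c$ were positive somewhere, it would attain its maximum. At that point $DZ=DZ_c$ and $0<D^2Z\leq D^2Z_c$, so $k\leq c^{-2}<1$, which is false. Letting $c\to1$ we get $u\leq\frac12$.

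For the lower bound, put $r=d(p,\cdot)$ and $v=(1-r^2)/(8\Lambda)$. The function $r^2$ is smooth by the Cartan-Hadamard theorem, and Hessian comparison gives $\nabla^2r^2\leq2\sqrt\Lambda\coth(\sqrt\Lambda)\,g\leq4\Lambda g$ on $\bar B(p,1)$. Thus $\nabla^2v+g\geq\frac12g$ on this ball. If $u(p)<v(p)$, then $v-u$ has a positive maximum in the interior of the ball. There $u<v$, $\nabla u=\nabla v$ and $\nabla^2u\geq\nabla^2v$, so (\ref{MA}) yields the contradiction
$$\frac14\leq k(|\nabla u|^2+2u)<\Lambda(|\nabla v|^2+2v)=\frac{r^2}{16\Lambda}+\frac{1-r^2}{4}\leq\frac14 .$$
\end{pf}

Given Lorentz coordinates, we write $t$ and $\nu$ for the $x_3$-components of $X$ and $N$. They satisfy $\nu^2=1+|\nabla t|^2$.

\begin{prop}\label{p1}
Let $u$ be admissible. Then $|\nabla u|<s\leq1$, and in any Lorentz coordinates $u\nu\leq t$.
\end{prop}
\begin{pf}
Fix $p$ and take Lorentz coordinates with $N(p)=(0,0,1)$. Then $x(p)$ is a critical point of the convex function $Z$, so by Proposition \ref{p0}
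$$s(p)=-\langle X(p),N(p)\rangle=Z(x(p))\leq Z(0)\leq1 .$$
In arbitrary Lorentz coordinates, (\ref{str}) now gives
$$t=s\nu-\langle\nabla u,\nabla t\rangle\geq(s-|\nabla u|)\nu=\frac{2u\nu}{s+|\nabla u|}\geq u\nu .$$
\end{pf}

\section{Second and higher order estimates}

Let $u$ be admissible. Put $f=\log k$ and $Lv=\sum_i v_{ii}/\kappa_i$, so that $Lv$ is the trace of $\nabla^2v$ with respect to $h$. The tensor $h_{ijl}=\nabla_lh_{ij}$ is totally symmetric by the Codazzi equation. Differentiating $\log\det A=f$ once and twice, we find
\begin{equation}\label{diff}
\sum_i\frac{h_{iil}}{\kappa_i}=f_l,\qquad
\sum_i\frac{\Delta h_{ii}}{\kappa_i}=\Delta f+Q,\qquad\text{where } Q=\sum_{i,j,l}\frac{h_{ijl}^2}{\kappa_i\kappa_j}.
\end{equation}
From $\nabla s=A\nabla u$ and $\nabla^2u=sh-g$ we get $s_{ii}=\sum_lh_{iil}u_l+\kappa_i(s\kappa_i-1)$. Also $\nabla^2t=\nu h$ by (\ref{str}). Therefore
\begin{equation}\label{Ls}
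Ls=sH-2+\langle\nabla f,\nabla u\rangle,\qquad Lt=2\nu .
\end{equation}

\begin{lem}\label{lH}
At every point where $H^2\geq6k$,
$$LH-\frac2H\sum_l\frac{H_l^2}{\kappa_l}\geq-H^2+\Delta f-2|\nabla f|^2-4|\nabla f|\frac{|\nabla H|}{H}.$$
\end{lem}
\begin{pf}
The Codazzi equation and the Ricci identity give Simons' formula $\Delta h=\nabla^2H+K(2h-Hg)$. Taking its trace with respect to $h$ and using (\ref{diff}), we obtain
\begin{equation}\label{LH}
LH=\Delta f+Q+4k-H^2 .
\end{equation}
Define vectors $a,b$ by $a_l=h_{11l}/\kappa_1$ and $b_l=h_{22l}/\kappa_2$. Then
$$a+b=\nabla f,\qquad \kappa_1a+\kappa_2b=\nabla H,\qquad
Q=|a|^2+|b|^2+2\frac{\kappa_1}{\kappa_2}a_2^2+2\frac{\kappa_2}{\kappa_1}b_1^2 .$$
The Cauchy-Schwarz inequality gives $H_l^2\leq H(\kappa_1a_l^2+\kappa_2b_l^2)$, whence
\begin{equation}\label{Q}
Q-\frac2H\sum_l\frac{H_l^2}{\kappa_l}\geq(b_1^2-a_1^2)+(a_2^2-b_2^2)\geq-|\nabla f|\,|a-b| .
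\end{equation}
Finally $(\kappa_1-\kappa_2)(a-b)=2\nabla H-H\nabla f$, and $|\kappa_1-\kappa_2|=\sqrt{H^2-4k}\geq H/2$. Thus $|a-b|\leq4|\nabla H|/H+2|\nabla f|$, and the lemma follows from (\ref{LH}) and (\ref{Q}).
\end{pf}

\begin{prop}\label{p2nd}
Let $u$ be admissible, and suppose $|K|+|\nabla K|+|\nabla^2K|\leq\Lambda$ on $\bar B(p,4)$. Then $H(p)\leq C$, where $C$ depends only on $\Lambda$.
\end{prop}
\begin{pf}
We write $C$ for various constants depending only on $\Lambda$. Take Lorentz coordinates with $N(p)=(0,0,1)$, and set
$$\psi=2s-t=\langle X,N(p)-2N\rangle,\qquad \Omega=\{\psi>0\}.$$
Since $\psi(p)=t(p)=s(p)\in(0,1]$, we have $p\in\Omega$ and $|x(p)|<1$. On $\Omega$ we have $|x|<t<2s\leq2$, so $\Omega\subset B(p,3)$ by Proposition \ref{pemb}. Proposition \ref{p0} then gives $u\geq1/(8\Lambda)$ on $\Omega$. Using Proposition \ref{p1} and $H\geq2\sqrt k\geq2$, we get on $\Omega$
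\begin{equation}\label{bds}
\psi\leq2,\qquad t\geq\frac1{8\Lambda},\qquad \nu\leq16\Lambda,\qquad |\nabla\psi|\leq2H+\nu\leq CH .
\end{equation}
In particular, (\ref{Ls}) gives $L\psi\geq2sH-C$ on $\Omega$.

The function $H\psi$ attains its maximum at some $q\in\Omega$. We claim that $H(q)\leq C$. This is clear if $H^2<6k$ at $q$. Otherwise Lemma \ref{lH} applies. At $q$ we have $\nabla H/H=-\nabla\psi/\psi$, and so
\begin{equation*}
\begin{split}
0\geq L(H\psi)&=\psi\Big(LH-\frac2H\sum_l\frac{H_l^2}{\kappa_l}\Big)+HL\psi\\
&\geq-\psi H^2-C\psi-C|\nabla\psi|+2sH^2-CH\\
&\geq tH^2-CH .
\end{split}
\end{equation*}
The claim follows from the lower bound for $t$ in (\ref{bds}). Hence
$$\frac{H(p)}{8\Lambda}\leq H(p)\psi(p)\leq H(q)\psi(q)\leq C.$$
\end{pf}

For the higher derivatives we use the Schauder estimates and the following classical estimate for linear equations in two variables.

\begin{thm}[Morrey, Nirenberg; Theorem 12.4 in \cite{GT}]\label{tMN}
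Let $U'\subset\subset U\subset\mathbb{R}^2$ be bounded domains. Suppose $v\in C^2(U)$ solves $a^{ij}\partial_i\partial_jv=\phi$, where the symmetric matrix $(a^{ij})$ has its eigenvalues in $[\gamma^{-1},\gamma]$. Then
$$\|v\|_{C^{1,\alpha}(U')}\leq C\big(\sup_U|v|+\sup_U|\phi|\big),$$
with $\alpha=\alpha(\gamma)\in(0,1)$ and $C=C(\gamma,U',U)$.
\end{thm}

\begin{prop}\label{phigh}
Let $u$ be admissible, let $U\subset M$ be a coordinate disc, and let $U'\subset\subset U$. Suppose $|K|+|\nabla K|+|\nabla^2K|\leq\Lambda$ at all points within distance $4$ of $U$. Then
\begin{equation}\label{ell}
C(\Lambda)^{-1}g\leq\nabla^2u+g\leq C(\Lambda)g\qquad\text{on }U.
\end{equation}
For each $m$, the norm $\|u\|_{C^m(U')}$ is bounded in terms of $m$, $\Lambda$, the plane domains $U'$ and $U$, and bounds on $U$ for $g_{ij}$, $g^{ij}$ and finitely many of their derivatives.
\end{prop}
\begin{pf}
The eigenvalues of $\nabla^2u+g$ are positive, their sum is $sH\leq C$, and their product is $ks^2\geq2u\geq1/(4\Lambda)$. This gives (\ref{ell}), and with Propositions \ref{p0} and \ref{p1} a bound for $\|u\|_{C^2(U)}$.

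Take the logarithm of (\ref{MA}) and differentiate it in a coordinate direction $y_l$. The function $v=\partial_lu$ satisfies
$$a^{ij}\partial_i\partial_jv=\Phi_l(y,u,\partial u,\partial^2u),$$
where $(a^{ij})$ is the inverse matrix of $\nabla^2u+g$, and $\Phi_l$ is smooth in the region where $u>0$ and $\nabla^2u+g>0$. By the bounds just obtained, this equation is uniformly elliptic with bounded right side. Theorem \ref{tMN} bounds $u$ in $C^{2,\alpha}$ on a smaller disc. Then $a^{ij}$ and the right side are bounded in $C^\alpha$ there, and repeated use of the interior Schauder estimates completes the proof.
\end{pf}

\begin{cor}\label{ccpt}
Let $M_1\subset M_2\subset\cdots$ be simply-connected open sets with union $M$. Let $g_j$ be a complete metric on $M_j$ with curvature at most $-1$, and suppose $g_j\to g$ in $C^\infty_{loc}(M)$. If every $(M_j,g_j)$ has an admissible solution $u_j$, then so does $(M,g)$.
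\end{cor}
\begin{pf}
Let $U$ be a small coordinate disc, and let $E$ be its closed $5$-neighborhood in $(M,g)$. The set $E$ is compact because $g$ is complete. For large $j$ it lies in $M_j$ and contains all points within $g_j$-distance $4$ of $U$. So Propositions \ref{p0} and \ref{phigh} apply on $U$ with constants independent of $j$. A subsequence of $u_j$ therefore converges in $C^\infty_{loc}(M)$ to a solution $u$ of (\ref{MA}) with $0<u\leq\frac12$. By (\ref{ell}), $\nabla^2u+g>0$.
\end{pf}

\section{Proof of Theorems \ref{t2} and \ref{t1}}

We begin with the Grauert-Reckziegel inequality \cite{GR}, in the form that we need.

\begin{lem}\label{lconv}
On a plane domain, the conformal metrics $\lambda|dz|^2$ of curvature at most $-1$ form a convex set.
\end{lem}
\begin{pf}
The curvature condition reads $\Delta_0\log\lambda\geq2\lambda$, where $\Delta_0$ is the Euclidean Laplacian. Let $\lambda_0,\lambda_1$ satisfy it, and put $\lambda=(1-\tau)\lambda_0+\tau\lambda_1$ and $\theta=\tau\lambda_1/\lambda$, where $0\leq\tau\leq1$. Then
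\begin{equation*}
\begin{split}
\Delta_0\log\lambda&=(1-\theta)\Delta_0\log\lambda_0+\theta\Delta_0\log\lambda_1+\theta(1-\theta)\Big|D\log\frac{\lambda_1}{\lambda_0}\Big|^2\\
&\geq\frac2\lambda\big((1-\tau)\lambda_0^2+\tau\lambda_1^2\big)\geq2\lambda .
\end{split}
\end{equation*}
\end{pf}

Let $\mathbb{D}=\{|z|<1\}$, and let $\sigma=4(1-|z|^2)^{-2}|dz|^2$ be its Poincar\'e metric.

\begin{prop}\label{pdisc}
Let $\hat g=\lambda|dz|^2$ be a smooth metric of curvature at most $-1$ on a neighborhood of $\bar{\mathbb{D}}$. For every $\tau\in[0,1)$, the metric
$$g_\tau=(1-\tau)\sigma+\tau\hat g$$
is complete on $\mathbb{D}$, has curvature at most $-1$, and has an admissible solution.
\end{prop}
\begin{pf}
The first two assertions follow from $g_\tau\geq(1-\tau)\sigma$ and Lemma \ref{lconv}. Let $S$ be the set of $\tau\in[0,1)$ for which an admissible solution exists. We have $0\in S$, with $u\equiv\frac12$. By Corollary \ref{ccpt} with $M_j=M=\mathbb{D}$, the set $S$ is closed in $[0,1)$. It remains to prove that $S$ is open. Fix $\tau_0\in S$ and an admissible solution $u_0$ for $g_{\tau_0}$.

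We use the charts $\varphi_a(z)=(z+a)/(1+\bar az)$, $|z|\leq\frac34$, where $a\in\mathbb{D}$. Since $|1+\bar az|\geq\frac14$, each derivative of $\varphi_a$ is bounded independently of $a$. For $\tau$ near $\tau_0$, the metrics
\begin{equation}\label{bg}
\varphi_a^*g_\tau=(1-\tau)\sigma+\tau(\lambda\circ\varphi_a)|\varphi_a'|^2|dz|^2
\end{equation}
are thus uniformly positive and uniformly bounded in every $C^m$. In particular the curvature of $g_{\tau_0}$ and its covariant derivatives are bounded on $\mathbb{D}$.

Let $\mathcal{E}^m$ be the Banach space of functions $v$ on $\mathbb{D}$ with finite norm
$$\sup_{a\in\mathbb{D}}\|v\circ\varphi_a\|_{C^{m,1/2}(\{|z|\leq1/2\})}.$$
This is the usual H\"older space of the hyperbolic plane, and any other radius less than $1$ gives an equivalent norm. By Propositions \ref{p0} and \ref{phigh}, $u_0$ belongs to every $\mathcal{E}^m$, and for some $c>0$
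\begin{equation}\label{unif}
u_0\geq c,\qquad \nabla^2u_0+g_{\tau_0}\geq c\,g_{\tau_0}\qquad\text{on }\mathbb{D}.
\end{equation}
For $\tau$ near $\tau_0$ and $u\in\mathcal{E}^2$, define
$$F(\tau,u)=\frac{\det(\nabla^2u+g_\tau)}{\det g_\tau}+K_{g_\tau}(|\nabla u|^2+2u)\in\mathcal{E}^0,$$
with all derivatives and norms taken for $g_\tau$. This map is polynomial in $u$, and it is smooth by (\ref{bg}). Its derivative in $u$ at $(\tau_0,u_0)$ is $kP$, where
$$Pv=sLv-2\langle\nabla u_0,\nabla v\rangle-2v$$
and $k,s,L$ are those of $g_{\tau_0}$ and $u_0$. In our charts $P$ is uniformly elliptic, and its coefficients are uniformly bounded in every $C^m$. We check that $P:\mathcal{E}^2\to\mathcal{E}^0$ is bijective.

Given $\phi\in\mathcal{E}^0$ and $r<1$, solve the linear equation $Pv_r=\phi$ on $\{|z|<r\}$ with zero boundary values \cite[Theorem 6.14]{GT}. The maximum principle gives $2|v_r|\leq\sup|\phi|$. By the interior Schauder estimates in the charts $\varphi_a$, a subsequence converges locally, as $r\to1$, to a solution $v\in\mathcal{E}^2$ of $Pv=\phi$.

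Next let $v\in\mathcal{E}^2$ satisfy $Pv=0$, and put $w=-\log(1-|z|^2)\geq0$. The function $w\circ\varphi_a$ differs from $w+\log|1+\bar az|^2$ by a constant. So $\nabla w$ and $\nabla^2w$ are bounded, and $Pw\leq C$. For $\varepsilon>0$ the function $v-\varepsilon w$ attains its maximum in $\mathbb{D}$, and at that point
$$2(v-\varepsilon w)\leq-P(v-\varepsilon w)\leq C\varepsilon .$$
Letting $\varepsilon\to0$ gives $v\leq0$. The same applies to $-v$, so $v=0$.

Thus $kP$ is an isomorphism. For $\tau$ near $\tau_0$, the implicit function theorem provides $u_\tau\in\mathcal{E}^2$ close to $u_0$ with $F(\tau,u_\tau)=0$. By (\ref{unif}), $u_\tau>0$ and $\nabla^2u_\tau+g_\tau>0$. The equation is therefore elliptic at $u_\tau$, and the Schauder estimates for difference quotients show that $u_\tau$ is smooth \cite[Lemma 17.16]{GT}. So $u_\tau$ is admissible, $S$ is open, and $S=[0,1)$.
\end{pf}

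\noindent\underline{\sl Proof of Theorem \ref{t2}}. The surface $M$ is simply-connected and noncompact. By the uniformization theorem we may write $M=\{|z|<R\}$ with $R\leq\infty$, and $g=\lambda|dz|^2$. Choose radii $R_j<R$ increasing to $R$. On $M_j=\{|z|<R_j\}$ put
$$\sigma_j=\frac{4R_j^2\,|dz|^2}{(R_j^2-|z|^2)^2},\qquad g_j=\frac1j\,\sigma_j+\Big(1-\frac1j\Big)g .$$
By Proposition \ref{pdisc}, applied in the coordinate $z/R_j$, the surface $(M_j,g_j)$ is complete, has curvature at most $-1$, and has an admissible solution. On any compact subset of $M$, the metrics $\sigma_j$ stay bounded in every $C^m$ as $j\to\infty$. Hence $g_j\to g$ in $C^\infty_{loc}(M)$. Corollary \ref{ccpt} gives an admissible solution $u$ on $(M,g)$, and $u\leq\frac12$ by Proposition \ref{p0}. \hfill$\Box$

\medskip
\noindent\underline{\sl Proof of Theorem \ref{t1}}. After normalizing $C_1=1$, apply Proposition \ref{pemb} to the solution in Theorem \ref{t2}. We obtain a smooth isometric embedding onto the entire graph $Z=\sqrt{2u+|x|^2}$, and the inequalities $0<u\leq\frac12$ are exactly (\ref{pinch}). \hfill$\Box$

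\begin{thebibliography}{99}

\bibitem{BS} P. Bayard and O. C. Schn\"urer, \emph{Entire spacelike hypersurfaces of constant Gau\ss{} curvature in Minkowski space}, J. Reine Angew. Math. 627 (2009), 1--29.

\bibitem{CY} B.-L. Chen and L. Yin, \emph{Isometric embedding of negatively curved complete surfaces in Lorentz-Minkowski space}, Pacific J. Math. 276 (2015), 347--367; arXiv:1109.4211.

\bibitem{CHO} C. Chen, F. Han and Q. Ou, \emph{The interior $C^2$ estimate for the Monge-Amp\`ere equation in dimension $n=2$}, Anal. PDE 9 (2016), 1419--1432.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{GR} H. Grauert and H. Reckziegel, \emph{Hermitesche Metriken und normale Familien holomorpher Abbildungen}, Math. Z. 89 (1965), 108--125.

\bibitem{GB} B. Guan, \emph{The Dirichlet problem for Monge-Amp\`ere equations in non-convex domains and spacelike hypersurfaces of constant Gauss curvature}, Trans. Amer. Math. Soc. 350 (1998), 4955--4971.

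\bibitem{G} B. Guan, \emph{Isometric embedding of negatively curved disks in the Minkowski space}, Pure Appl. Math. Q. 3 (2007), 827--840.

\bibitem{GQ} P. Guan and G. Qiu, \emph{Interior $C^2$ regularity of convex solutions to prescribing scalar curvature equations}, Duke Math. J. 168 (2019), 1641--1663.

\bibitem{LS} F. Labourie and J.-M. Schlenker, \emph{Surfaces convexes fuchsiennes dans les espaces lorentziens \`a courbure constante}, Math. Ann. 316 (2000), 465--483.

\bibitem{Ni} L. Nirenberg, \emph{The Weyl and Minkowski problems in differential geometry in the large}, Comm. Pure Appl. Math. 6 (1953), 337--394.

\bibitem{Po} A. V. Pogorelov, \emph{The Minkowski multidimensional problem}, Winston, Washington, 1978.

\bibitem{Sch} F. Schulz, \emph{Regularity theory for quasilinear elliptic systems and Monge-Amp\`ere equations in two dimensions}, Lecture Notes in Math. 1445, Springer, Berlin, 1990.

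\end{thebibliography}
\end{document}
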